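\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Reflected BSDEs with regulated trajectories\\ and discontinuous generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reflected backward stochastic differential equations with an optional barrier and $L^p$-data, $p\in[1,2]$. The generator is Lipschitz in $z$ but need not be continuous or monotone in $y$. When it has one-sided limits in $y$ and takes values between them, we prove that the equation is solvable for all data if and only if no semimartingale spends positive time at its downward jumps. For monotone generators the solution is unique, so this condition is the exact replacement for continuity in the theorem of Klimsiak, Rzymowski and S\l omi\'nski. We make it explicit for deterministic and Markovian generators and for jumps along Gaussian processes.
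\end{abstract}

\noindent{\em MSC 2020 subject classifications:} primary 60H10; secondary 60G48, 34A36.

\noindent{\em Keywords:} Reflected backward stochastic differential equation, optional barrier, discontinuous generator, Lusin property of semimartingales.

\section{Introduction}

This paper deals with reflected backward stochastic differential equations (RBSDEs) in a Brownian filtration, with one optional barrier and $L^p$-data, $p\in[1,2]$. The new feature is that the generator need not be continuous or monotone in the value variable. We determine exactly which of its jumps are compatible with solvability.

Let $(\FF_t)_{t\le T}$ be the augmented filtration of a $d$-dimensional Brownian motion $B$. Given a terminal value $\xi$, a generator $f$, a finite variation process $V$ and an optional barrier $L$, one looks for processes $Y\ge L$ and $Z$ and an increasing process $K$ such that
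\begin{equation}\label{eq}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+\int_t^TdV_s+\int_t^TdK_s-\int_t^TZ_s\,dB_s,\quad t\in[0,T],
\end{equation}
and $K$ acts only when $Y$ touches the barrier (see Definition \ref{sol}). The trajectories of $Y$ are regulated: they have left and right limits.

The theory for continuous barriers goes back to \cite{EKPPQ}. Barriers that are not right-continuous were treated in \cite{GIOOQ,GIOQ} for Lipschitz generators and $L^2$-data. Klimsiak, Rzymowski and S\l omi\'nski \cite{KRS} proved existence and uniqueness for optional $L$ and $L^p$-data when $f$ is Lipschitz in $z$ and continuous and monotone in $y$. Their theorem was extended to two barriers in \cite{KRS2} and, for $f$ independent of $z$, to general filtrations in \cite{KR1}. In \cite{KR2} the condition linking the growth of $f$ to the barriers was removed. All these results assume continuity and monotonicity in $y$.

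Discontinuous generators have been approached in two ways. In \cite{Jia,FJ}, and in \cite{ZZ} for reflected equations, one-sided conditions are imposed under which $f$ can jump only upwards in $y$. In the theory of multivalued equations (see \cite{PR,EOO}) downward jumps are allowed, but they are filled in and the equation becomes an inclusion. Some restriction is unavoidable. If $f(y)=\one_{\{y\le0\}}-\one_{\{y>0\}}$, $\xi=0$, $V=0$ and there is no barrier, then $|Y|$ is a submartingale vanishing at $T$. Hence $Y=0$, which does not solve (\ref{eq}).

We show that this is the only kind of obstruction. We keep the assumptions of \cite{KRS} on the dependence on $z$, and we replace monotonicity by a one-sided linear growth bound. Suppose that $f$ has one-sided limits in $y$ and takes values between them. We prove (Theorem \ref{criterion}) that the RBSDE has a solution for all $(\xi,V,L)$ {\em if and only if}
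\begin{equation}\label{J}
f(t,S_t-,Z^S_t)\le f(t,S_t+,Z^S_t)\quad dt\otimes P\mbox{-a.e. for every semimartingale }S.
\end{equation}
Here $f(t,y\pm,z)$ are the one-sided limits in $y$, and $\int Z^S\,dB$ is the martingale part of $S$. Under (\ref{J}) there are a least and a greatest solution, and they coincide if $f$ is monotone. The existence part holds for merely measurable generators, under a condition that reduces to (\ref{J}) in the above case (Theorem \ref{main}). It contains the existence and uniqueness theorem of \cite{KRS}.

In Section \ref{sec4} we also turn (\ref{J}) into explicit tests. For deterministic $f$ it says that the downward jumps of $f(\cdot,\cdot,0)$ meet the graph of each $C^1$ function in a null set of times. There are analogous tests for Markovian generators and for jumps along Gaussian processes. For instance, the RBSDE with generator $-(|z|\wedge1)\sgn y$ is always uniquely solvable. If $B^H$ is a fractional Brownian motion built from $B$, the RBSDE with generator $-\sgn(y-B^H_t)$ is solvable for all data exactly when $H\ne1/2$.

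For existence we write $f$ as the diagonal of a function that decreases in one variable and increases in the other, and we apply Tarski's theorem \cite{Ta}. This function is the Godunov flux, familiar from conservation laws (see \cite{Os}). The resulting sufficient condition is a stochastic form of the quasi-semicontinuity used for ordinary differential equations in \cite{BB,HR}. Allowing discontinuities along curves that solutions cannot follow is also a known idea there (see \cite{LR}). Our localization follows \cite{KR2}. The tests rest on a Lusin-type theorem for semimartingales (Proposition \ref{lusin}), which we have not seen in the literature.

\section{Preliminaries}

We fix $p\in[1,2]$ and put $m=dt\otimes P$ and $\sgn0=0$. For processes, ``a.e.'' refers to $m$, and other relations hold up to indistinguishability. We write $\Delta^+y_t=y_{t+}-y_t$ and $\vec L_t=\limsup_{s\uparrow t}L_s$. An increasing sequence of stopping times is stationary if almost surely it equals $T$ from some index on.

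$\DD^p$ is the set of optional processes $X$ with $\sup_t|X_t|\in L^p$ if $p>1$, and the set of optional processes of class (D) if $p=1$. In the latter case $\sup_t|X_t|\in L^q$ for all $q\in(0,1)$. $\HH$ (resp. $\HH^q$) is the set of progressive $\R^d$-valued $Z$ such that $(\int_0^T|Z_t|^2dt)^{1/2}$ is finite (resp. in $L^q$). We put $\HH^{(p)}=\HH^p$ for $p>1$ and $\HH^{(1)}=\bigcap_{q<1}\HH^q$.

$\VV$ (resp. $\VV^+$) is the set of optional finite variation (resp. increasing) processes starting from $0$. $\VV^p$ consists of those $C\in\VV$ whose total variation $|C|_T$ is in $L^p$. The c\`adl\`ag part of $C$ is $C^*_t=C_t-\sum_{s<t}\Delta^+C_s$. For regulated $X$ we use the convention
\[
\int_s^t\phi(X)\,dC=\int_{(s,t]}\phi(X_{r-})\,dC^*_r+\sum_{s\le r<t}\phi(X_r)\Delta^+C_r .
\]
An inequality between differentials means that the difference of the integrals is increasing. A {\em semimartingale} is a process $S=S_0+C^S+\int Z^S\,dB$ with $C^S\in\VV$ and $Z^S\in\HH$. We write $S\in\mathcal I$ if $S$ is bounded and $dC^S=b\,dt$ with $b$ bounded.

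A generator is a real function $f(t,\omega,y,z)$ measurable with respect to the product of the progressive and Borel $\sigma$-fields. The assumptions of \cite{KRS} are the following.
\begin{enumerate}
\item[(H1)] $|f(t,y,z)-f(t,y,z')|\le\lambda|z-z'|$ for some constant $\lambda$.
\item[(H2)] $y\mapsto f(t,y,z)-\mu y$ is nonincreasing for some constant $\mu\ge0$.
\item[(H3)] $\int_0^T|f(t,0,0)|\,dt\in L^p$.
\item[(H4)] $f$ is continuous in $y$.
\item[(H5)] $\int_0^T|f(t,y,0)|\,dt<\infty$ for each $y$.
\item[(H6)] Some semimartingale $X\in\DD^p$ with $C^X\in\VV^p$ satisfies $X\ge L$ and $\int_0^Tf^-(t,X_t,0)\,dt\in L^p$.
\item[(Z)] If $p=1$, then $|f(t,y,z)-f(t,y,0)|\le\gamma(\kappa_t+|y|+|z|)^\alpha$ for some $\gamma\ge0$, $\alpha\in(0,1)$ and a progressive $\kappa\ge1$ in $L^1(m)$. For $p>1$ this condition is void.
\end{enumerate}
We keep (H1) and (Z). To state the other assumptions, set
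\[
\underline f(t,y,z)=f(t,y,z)\wedge\liminf_{x\downarrow y}f(t,x,z),\qquad
\overline f(t,y,z)=f(t,y,z)\vee\limsup_{x\uparrow y}f(t,x,z).
\]
\begin{enumerate}
\item[(G)] There are $\mu\ge0$ and a progressive $\beta$ with $\int_0^T\beta_t\,dt\in L^p$ such that $|f(t,0,0)|\le\beta_t$ and $\sgn(y)f(t,y,0)\le\beta_t+\mu|y|$. Moreover, $\int_0^T\sup_{|y|\le r}|f(t,y,0)|\,dt<\infty$ for each $r$.
\item[(Q)] $\underline f(t,S_t,Z^S_t)=\overline f(t,S_t,Z^S_t)$ a.e. for every semimartingale $S$.
\item[(R)] The limits $f(t,y\pm,z)$ exist and are finite, and $f(t,y,z)$ lies between them.
\item[(H6$'$)] (H6) holds with $\sup_{0\le y\le X_t^+}f^-(t,y,0)$ in place of $f^-(t,X_t,0)$.
\end{enumerate}
By the measurable projection theorem, suprema and infima of $f$ over intervals with progressive endpoints are a.e. equal to progressive processes. Conditions (H2), (H3), (H5) imply (G) and (R), and under them (H6) is equivalent to (H6$'$). Condition (H4) implies (Q). Under (R), condition (Q) is the same as (\ref{J}).

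\begin{definition}\label{sol}
Data $(\xi,V,L)$ are {\em admissible} if $\xi\in L^p(\FF_T)$, $V\in\VV^p$, and $L$ is optional with values in $[-\infty,\infty)$, $L^+\in\DD^p$ and $L_T\le\xi$. A triple $(Y,Z,K)\in\DD^p\times\HH\times\VV^+$ is a {\em solution} of RBSDE$(\xi,f+dV,L)$ if
\begin{enumerate}[(a)]
\item $\int_0^T|f(t,Y_t,Z_t)|\,dt<\infty$ and (\ref{eq}) holds,
\item $Y\ge L$, the measure $dK^*$ is carried by $\{t:Y_{t-}=\vec L_t\}$, and $\Delta^+K_t=0$ whenever $Y_t>L_t$.
\end{enumerate}
\end{definition}

We often use the following consequence of (b):
\begin{equation}\label{min}
\one_{\{Y>X\}}\,dK=0\quad\mbox{for every regulated }X\ge L.
\end{equation}
For admissible data there is a martingale $M\in\DD^p$ with $M\ge L^+$. If $p>1$, take $M_t=E(\sup_sL_s^+|\FF_t)$. If $p=1$, take the martingale in the Mertens decomposition of the Snell envelope of $L^+$ (see \cite[Appendix I]{DM}).

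Our starting point is the main theorem of \cite{KRS} (Theorem 3.16 of the arXiv version).

\begin{theorem}\label{krs}
Let the data be admissible with $L$ real-valued, and assume {\rm(H1)--(H6), (Z)}. Then {\rm RBSDE}$(\xi,f+dV,L)$ has exactly one solution with $Z\in\HH^{(p)}$.
\end{theorem}

\section{Reflected BSDEs with measurable generator}

In this section the data are admissible and $f$ satisfies (H1), (G), (Z). The inequalities of stochastic calculus that we need, and the measures $P^\theta$, are described in the Appendix.

\begin{definition}
A quadruple $(Y,Z,K,g)$ is a {\em relaxed solution} of RBSDE$(\xi,f+dV,L)$ if $g$ is a progressive process, $(Y,Z,K)$ solves RBSDE$(\xi,g+dV,L)$, and
\begin{equation}\label{incl}
\underline f(t,Y_t,Z_t)\le g_t\le\overline f(t,Y_t,Z_t)\quad\mbox{a.e.}
\end{equation}
\end{definition}

Every solution gives a relaxed solution. If $f$ is nonincreasing in $y$, then (\ref{incl}) reads $f(t,Y_t+,Z_t)\le g_t\le f(t,Y_t-,Z_t)$. Under (R), upward jumps of $f$ are not filled in.

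\begin{remark}\label{norm}
We call $f$ {\em normalized} if, besides (H1), (G), (Z), it satisfies
\begin{equation}\label{N}
f(t,y,z)\le h(t,z)\ \mbox{ for }y\ge0,\qquad f(t,y,z)\ge-h(t,z)\ \mbox{ for }y\le0,
\end{equation}
where $h\ge0$ is even in $z$ and satisfies (H1), (H3), (Z). We then take $\beta_t=h(t,0)$.

Normalization is no restriction. Put $h_0=\beta_t+\lambda|z|$ and $\gamma=0$ if $p>1$, and $h_0=\beta_t+\min\{\lambda|z|,\gamma(\kappa_t+|z|)^\alpha\}$ if $p=1$. Then (\ref{N}) holds with $h_0+(\mu+\gamma)|y|$ in place of $h$. For $c\ge\mu+\gamma$, the substitution $(Y,Z)\mapsto(e^{ct}Y,e^{ct}Z)$ leads to the generator $e^{ct}f(t,e^{-ct}y,e^{-ct}z)-cy$. It is normalized, with $h=e^{ct}h_0(t,e^{-ct}z)$ and possibly larger $\lambda,\gamma$. The substitution preserves solutions, relaxed solutions and all our assumptions. Under (H2) and for large $c$, the new generator is nonincreasing in $y$.
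\end{remark}

Given $h$, let $Y^\sharp$ and $-Y^\flat$ be the first components of the solutions of RBSDE$(\xi^+,h+dV,L^+)$ and RBSDE$(\xi^-,h-dV,0)$ provided by Theorem \ref{krs}. Thus $Y^\flat\le0\le Y^\sharp$.

\begin{lemma}\label{bounds}
If $f$ is normalized, every relaxed solution satisfies $Y^\flat\le Y\le Y^\sharp$.
\end{lemma}
\begin{proof}
Let $D=Y-Y^\sharp$. By (\ref{min}), $\one_{\{D>0\}}dK=0$. On $\{D>0\}$ we have $Y>0$, so $g\le h(t,Z)$. Lemma \ref{maxp} with $\rho=|h(t,Z)-h(t,Z^{Y^\sharp})|$ gives $D\le0$. For $D=Y^\flat-Y$, both reflecting processes enter $C^D$ with a positive sign, and $g\ge-h(t,Z)$ on $\{D>0\}$. The same lemma applies.
\end{proof}

The process $Y^\flat$ does not depend on $L$. Hence replacing $L$ by the real-valued barrier $L\vee(Y^\flat-1)$ changes neither the solutions nor the relaxed solutions.

\begin{proposition}\label{comp}
Let $f^1,f^2$ be normalized and nonincreasing in $y$, and suppose that $f^1(t,y+\varepsilon,z)\le f^2(t,y,z)$ for some constant $\varepsilon\ge0$. If $(Y^i,Z^i,K^i,g^i)$ is a relaxed solution of {\rm RBSDE}$(\xi,f^i+dV,L)$, $i=1,2$, then $Y^1\le Y^2+\varepsilon$.
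\end{proposition}
\begin{proof}
Fix $\eta>\varepsilon$ and a stopping time $\sigma\le T$. Put $D=Y^1-Y^2-\eta$ and $\tau=\inf\{t\ge\sigma:D_t\le0\}\le T$. Since $Y^1\ge L+\eta$ on $[\sigma,\tau)$, the process $K^1$ is constant on $[\sigma,\tau]$. If $D_\tau>0$, then $\tau<T$ and $\Delta^+K^1_\tau=0$, so $D_{\tau+}\ge D_\tau>0$, contrary to the definition of $\tau$. Thus $D_\tau\le0$.

By (\ref{N}), Lemma \ref{zest} applies to $\pm Y^1$ on $[\sigma,\tau]$ with $A=|V|+\int\beta\,dt$. Together with (\ref{loc}) this gives $\one_{[\sigma,\tau]}Z^1\in\HH^{(1)}$. Let $X=Y^2+\eta-\varepsilon$. On $\{D>0\}$ we have $Y^2<X$ and $X+\varepsilon<Y^1$, whence
\[
g^1\le f^1(t,X+\varepsilon,Z^1)\le f^2(t,X,Z^1),\qquad g^2\ge f^2(t,X,Z^2).
\]
Lemma \ref{maxp} with $\rho=|f^2(t,X,Z^1)-f^2(t,X,Z^2)|$ yields $D_\sigma\le0$. Let $\eta\downarrow\varepsilon$ and use the section theorem.
\end{proof}

\begin{proposition}\label{mono}
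If $f$ is normalized and nonincreasing in $y$, then a relaxed solution exists, and its components $Y,Z$ are unique.
\end{proposition}
\begin{proof}
Uniqueness follows from Proposition \ref{comp}. For existence we may assume that $L\ge Y^\flat-1$.

{\em Step 1. Approximation.} Let $M\ge L^+$ be the martingale from Section 2, and put
\[
\psi_t=|f(t,Y^\flat_t,0)|+|f(t,Y^\sharp_t,0)|+|f(t,M_t,0)|,\qquad
N_t=Y^\sharp_t-Y^\flat_t+\int_0^t\psi_s\,ds.
\]
By (G), $N$ has bounded trajectories. It has no upward jumps, because $V$ cancels in $Y^\sharp-Y^\flat$. Hence the times $\tau_k=\inf\{t:N_t\ge N_0+k\}\wedge T$ are stationary and $N\le N_0+k$ on $[0,\tau_k]$. Let $\hat f_k(t,y,z)$ equal $f(t,y,z)$ for $t\le\tau_k$ and $f(t,y\wedge0,z)$ for $t>\tau_k$. Set
\[
f_k(t,y,z)=\int_0^1\hat f_k\big(t,\sgn(y)(|y|-2^{-k}x)^+,z\big)\,dx .
\]
This generator is continuous and nonincreasing in $y$, and normalized with the same $h$. It satisfies (H6) with $X=M$, and
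\begin{equation}\label{sand}
\hat f_k(t,y+2^{-k},z)\le f_k(t,y,z)\le\hat f_k(t,y-2^{-k},z).
\end{equation}
Let $(Y^k,Z^k,K^k)$ be the solution of RBSDE$(\xi,f_k+dV,L)$ from Theorem \ref{krs}, and let $g^k=f_k(t,Y^k,Z^k)$. By Lemma \ref{bounds}, $Y^\flat\le Y^k\le Y^\sharp$, so $|g^k|\le\psi+\lambda|Z^k|$.

Put $\varepsilon_{kl}=2^{-k}+2^{-l}$. Since $\hat f_k$ decreases in $k$, (\ref{sand}) gives
\begin{equation}\label{kl}
f_l(t,y+\varepsilon_{kl},z)\le f_k(t,y,z),\quad l\ge k.
\end{equation}
By Proposition \ref{comp}, $Y^k+3\cdot2^{-k}$ decreases in $k$. Its limit $Y$ belongs to $\DD^p$ and dominates $L$.

{\em Step 2. Convergence.} Fix $j$ and let $\delta_{kl}=\sup_{t\le\tau_j}|Y^k_t-Y^l_t|\le N_0+j$. On $[0,\tau_j]$, (\ref{kl}) holds for all $k,l\ge j$ in either order. Therefore $D=Y^l-Y^k-\varepsilon_{kl}$ satisfies $\one_{\{D>0\}}(dC^D+\lambda|Z^D|\,dt)\ge0$ there. By (\ref{sub}), $D^+_t\le E^\theta(D^+_{\tau_j}|\FF_t)$ on $[0,\tau_j]$ for a suitable $\theta$. As $k,l\to\infty$, $D^+_{\tau_j}\to0$ boundedly. Doob's inequality and the uniform moment bounds for $dP^\theta/dP$ show that $\delta_{kl}\to0$ in probability, hence in $L^2$.

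Let $\sigma_j=\tau_j\wedge\inf\{t:\int_0^t|Z^1_s|^2ds\ge j\}$. By (\ref{min}), $(Y^k-Y^l)\,d(K^k-K^l)\le0$. It\^o's formula then gives, for all $k,l$ and stopping times $\sigma\le\sigma_j$,
\[
E\int_0^{\sigma}|Z^k-Z^l|^2dt\le E\delta_{kl}^2+2E\Big(\delta_{kl}\int_0^{\sigma}(2\psi+\lambda|Z^k|+\lambda|Z^l|)\,dt\Big).
\]
Taking $l=1$ and localizing, we see that $(\one_{[0,\sigma_j]}Z^k)_k$ is bounded in $\HH^2$. The same inequality now shows that it is a Cauchy sequence. Since $(\sigma_j)$ is stationary, this defines a limit $Z\in\HH$. Along a subsequence, $Z^k\to Z$ a.e., while $Y^k\to Y$ and $\int Z^kdB\to\int Z\,dB$ uniformly on $[0,T]$ almost surely.

{\em Step 3. The limit.} The $g^k$ are uniformly $m$-integrable on each $[0,\sigma_j]$. By the Dunford--Pettis and Mazur theorems and a diagonal argument, some convex combinations of the tails of our subsequence converge to a process $g$, both a.e. and almost surely in $L^1(0,T)$. By (\ref{sand}) and (H1), $g$ satisfies (\ref{incl}). The same combinations of the $K^k$ converge uniformly to some $K\in\VV^+$, and (\ref{eq}) holds with $g$ in place of $f$.

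We check minimality pathwise. If $Y_t>L_t$, then $\Delta^+K^k_t=0$ for large $k$, so $\Delta^+K_t=0$. If $Y_{t-}>\vec L_t$, then $\inf_{[r,t)}(Y-L)>0$ for some rational $r<t$. For large $k$ the process $K^k$ is then constant on $[r,t]$, and so is $K$. For fixed $r$ the union of all such intervals $(r,t]$ is $dK^*$-null, which completes the proof.
\end{proof}

\begin{proposition}\label{integ}
Under {\rm(H6$'$)}, every solution satisfies $Z\in\HH^{(p)}$ and $K_T+\int_0^T|f(t,Y_t,Z_t)|\,dt\in L^p$.
\end{proposition}
\begin{proof}
Let $f$ be normalized. Below, stochastic integrals are estimated by the Burkholder--Davis--Gundy inequality if $p>1$, and removed by stopping and taking expectations if $p=1$. The process $X$ from (H6$'$) has $Z^X\in\HH^{(p)}$. By (\ref{tan}), $X^+-\int\one_{\{X>0\}}dX$ is increasing, and its terminal value is in $L^p$. So we may replace $X$ by $X^+$.

Put $D=Y-X$ and $\chi_t=\beta_t+\sup_{0\le y\le X_t}f^-(t,y,0)$. Then $f(t,Y,0)\le\chi$ on $\{D>0\}$, $f(t,Y,0)\ge-\chi$ on $\{D\le0\}$, and $\one_{\{D>0\}}dK=0$. Apply Lemma \ref{zest} to $\pm D$ with $A=|V|+|C^X|+\int(\chi+\lambda|Z^X|)\,dt$. With (\ref{loc}) this gives $Z\in\HH^{(p)}$. By (H1) or (Z), $R=\int_0^T|f(t,Y,Z)-f(t,Y,0)|\,dt\in L^p$. From $dD^-\ge-\one_{\{D\le0\}}dD$ we get
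\[
K_t\le D^-_t+|V|_T+|C^X|_T+\int_0^T\chi\,ds+R+\int_0^t\one_{\{D\le0\}}Z^D\,dB,
\]
so $K_T\in L^p$. Finally, $|f(t,Y,0)|\le2\beta-\sgn(Y)f(t,Y,0)$ and $d|Y|\ge\sgn(Y)\,dY$ give
\[
\int_0^t|f(s,Y,0)|\,ds\le|Y_t|+|V|_T+K_T+R+2\int_0^T\beta\,ds-\int_0^t\sgn(Y)Z\,dB.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(H1), (G), (Z)}, and let the data be admissible.
\begin{enumerate}[\rm(i)]
\item {\rm RBSDE}$(\xi,f+dV,L)$ has a least and a greatest relaxed solution, in the order of the first components.
\item Under {\rm(Q)}, every relaxed solution is a solution. In particular, there are a least and a greatest solution.
\item Under {\rm(Q)} and {\rm(H2)}, there is exactly one solution.
\item Under {\rm(H6$'$)}, every solution has $Z\in\HH^{(p)}$ and $K_T+\int_0^T|f(t,Y_t,Z_t)|\,dt\in L^p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f$ be normalized. The a.e.-classes of progressive processes $U$ with $Y^\flat\le U\le Y^\sharp$ form a complete lattice $\mathcal L$. For such $U$ define
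\[
f^U(t,y,z)=\begin{cases}\ \inf_{U_t\le x\le y}f(t,x,z),&y\ge U_t,\\[2pt]
\ \sup_{y\le x\le U_t}f(t,x,z),&y\le U_t.\end{cases}
\]
This function is nonincreasing in $y$ and nondecreasing in $U$, and
\begin{equation}\label{diag}
f^U(t,U_t+,z)=\underline f(t,U_t,z),\qquad f^U(t,U_t-,z)=\overline f(t,U_t,z).
\end{equation}
It satisfies (H1), and (Z) with $\kappa+|U|$ in place of $\kappa$. It also satisfies (\ref{N}). Indeed, let $y\ge0$. If $y\ge U_t$, then $f^U\le f\le h$. Otherwise the supremum involves only points $x\ge0$. The case $y\le0$ is symmetric. Since $U$ has bounded trajectories, (G) holds as well.

Outside one progressive $m$-null set, the functions $f^U(\cdot,y,z)$ with rational $y,z$ are finite and progressive. We put $f^U=0$ on that set, and at irrational $y$ we replace $f^U$ by its right limit. This gives a jointly measurable normalized generator, with the same one-sided limits off the null set.

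Let $\Phi(U)$ be the first component of the relaxed solution of RBSDE$(\xi,f^U+dV,L)$ from Proposition \ref{mono}. It depends only on the class of $U$. By Lemma \ref{bounds}, $\Phi$ maps $\mathcal L$ into itself. By Proposition \ref{comp}, $U\le U'$ a.e. implies $\Phi(U)\le\Phi(U')$ everywhere. By Tarski's theorem, an increasing self-map of a complete lattice has a least and a greatest fixed point.

If $\Phi(U)=U$ a.e., then by (\ref{diag}) the process $\Phi(U)$ is the first component of a relaxed solution for $f$. Conversely, a relaxed solution for $f$ has $Y\in\mathcal L$ and is a relaxed solution for $f^Y$, so $\Phi(Y)=Y$. This proves (i).

Applying (Q) to $S=Y$ in (\ref{incl}) gives (ii). Under (H2), Remark \ref{norm} and Proposition \ref{comp} show that $Y$ is unique. Then so are $Z$ and $K$, which gives (iii). Part (iv) is Proposition \ref{integ}.
\end{proof}

Without (H2) uniqueness can fail. For $f=\sgn y$, $\xi=0$, $V=0$ and $L=-\infty$, both $Y_t=T-t$ and $Y_t=t-T$ are solutions.

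\section{Solvability criterion for reflected BSDEs}\label{sec4}

We first show that a single sequence of It\^o processes detects every set on which a given process agrees with a semimartingale. Let $a$ be progressive with $|a|\le c$. Let $(S^n,Z^n,0,g^n)$ be the relaxed solution from Proposition \ref{mono} for the generator $-n\sgn(y-a_t)$ and the data $(0,0,-\infty)$. Then $|g^n|\le n$, and $g^n=-n\sgn(S^n-a)$ a.e. on $\{S^n\ne a\}$. Lemma \ref{maxp} applied to $\pm S^n-c$ gives $|S^n|\le c$, so $S^n\in\mathcal I$.

\begin{proposition}\label{lusin}
For every semimartingale $S$,
\[
m(S=a,\ S^n\ne a)\to0\quad\mbox{as }n\to\infty.
\]
In particular, every semimartingale agrees with a process in $\mathcal I$ outside a set of arbitrarily small measure $m$.
\end{proposition}
\begin{proof}
Replace $S$ by $S\one_{[0,\tau)}$, where $\tau=\inf\{t:|S_t|+|C^S|_t\ge k\}\wedge T$ and $k$ is large. This changes $S$ on a set of small measure, so we may assume that $S$ and $|C^S|_T$ are bounded.

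Let $\Lambda=\{S=a\}$. The process $-\sgn(S^n-S)g^n$ equals $n\one_{\{S^n\ne a\}}$ on $\Lambda$ and is at least $-n$ elsewhere. Integrate $d|S^n-S|\ge\sgn(S^n-S)\,d(S^n-S)$ over a rectangle $\Pi=(s,t]\times G$ with $G\in\FF_s$. We obtain
\[
n\,m(\Pi\cap\Lambda\cap\{S^n\ne a\})\le n\,m(\Pi\setminus\Lambda)+c',
\]
with $c'$ independent of $n$. Hence, for every finite disjoint union $\Pi$ of such rectangles,
\[
\limsup_{n\to\infty}m(\Lambda\cap\{S^n\ne a\})\le m(\Pi\triangle\Lambda).
\]
The set $\Lambda$ is a.e. equal to a predictable set, so the right-hand side can be made arbitrarily small. For the last assertion take $a=(-c)\vee S\wedge c$ with $c$ large.
\end{proof}

\begin{theorem}\label{criterion}
Assume {\rm(H1), (G), (Z), (R)}. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item {\rm RBSDE}$(\xi,f+dV,L)$ has a solution for all admissible data.
\item It has a solution for all admissible data whose barrier is real-valued and satisfies {\rm(H6$'$)}.
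\item The inequality in {\rm(\ref{J})} holds for every $S\in\mathcal I$.
\item Condition {\rm(\ref{J})} holds.
\end{enumerate}
In particular, {\rm(H4)} may be replaced by {\rm(\ref{J})} in Theorem \ref{krs}, and by no weaker condition on $f$.
\end{theorem}
\begin{proof}
Proposition \ref{lusin} and (\ref{loc}) give (c)$\Rightarrow$(d). Theorem \ref{main} gives (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. It remains to disprove (b) when (c) fails. Let $f$ be normalized. Take $S\in\mathcal I$, with $dC^S=b\,dt$, and a progressive set $\Lambda$ of positive measure on which $f(t,S_t-,Z^S_t)>f(t,S_t+,Z^S_t)$.

{\em Step 1. Choice of an interval.} On $\Lambda$, let $g_t$ be the smallest point that trisects the interval between these two limits and differs from $f(t,S_t,Z^S_t)$. After shrinking $\Lambda$, there is $\delta\in(0,1)$ such that on $\Lambda$ we have $|g|\le1/\delta$ and
\begin{equation}\label{trap}
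\begin{gathered}
|g_t-f(t,S_t,Z^S_t)|\ge\delta,\\
\sgn(y-S_t)\big(g_t-f(t,y,Z^S_t)\big)\ge\delta\quad\mbox{if }0<|y-S_t|\le\delta.
\end{gathered}
\end{equation}
Put $g=0$ off $\Lambda$, and let
\[
\psi_t=\beta_t+\sup_{|y|\le\|S\|_\infty}|f(t,y,0)|+\lambda|Z^S_t|+1/\delta .
\]
Then $\int_0^T\psi\,dt<\infty$, and by (\ref{N}),
\begin{equation}\label{out}
\sgn(y-S_t)\big(g_t-f(t,y,Z^S_t)\big)\ge-\psi_t,\quad y\in\R.
\end{equation}
By Lebesgue's differentiation theorem and Fubini's theorem, there are $r\in(0,T)$ and an event $G$ of positive probability on which $\ell^{-1}\int_r^{r+\ell}\psi\one_{\Lambda^c}dt\to0$ as $\ell\downarrow0$. Choose $c>0$ such that $P^\theta(G')\ge c$ for all $|\theta|\le\lambda$ whenever $P(G')\ge P(G)/2$. Set
\[
\tau=\inf\Big\{t\ge r:\int_r^t\psi\,ds\ge\delta\ \mbox{ or }\int_r^t\psi\one_{\Lambda^c}\,ds\ge\frac{c\delta\ell}4\Big\}\wedge(r+\ell).
\]
Since $\psi\ge1$, we can fix $\ell<T-r$ so small that $\int_r^\tau\one_\Lambda\,dt\ge\ell/2$ with probability at least $P(G)/2$. Then
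\begin{equation}\label{pos}
E^\theta\int_r^\tau(\delta\one_\Lambda-\psi\one_{\Lambda^c})\,dt\ge\frac{c\delta\ell}{4}>0\quad\mbox{for all }|\theta|\le\lambda.
\end{equation}

{\em Step 2. The data.} Let $W$ be the first component of the solution of RBSDE$(0,h,0)$. Take $\xi=0$, $L_\tau=W_\tau$, $L_t=-\infty$ for $t\ne\tau$, and
\[
V_t=-\int_0^{t\wedge\tau}(b_s+g_s)\,ds+(S_\tau-W_\tau)\one_{\{t\ge\tau\}} .
\]
These data are admissible, and (H6$'$) holds with $X=L^+$. By the remark after Lemma \ref{bounds}, the barrier can be made real-valued without changing $L^+$ or the solutions. So it suffices to show that these data admit no solution.

Suppose that $(Y,Z,K)$ is one. The process $K$ can move only by a right jump at $\tau$. As in Lemma \ref{bounds}, Lemma \ref{maxp} gives $Y\le W$ on each interval $[(\tau+1/n)\wedge T,T]$. Hence $Y_{\tau+}\le W_{\tau+}\le L_\tau$. Minimality forces $Y_\tau=L_\tau$, and so $Y_{\tau-}=S_\tau$. Thus $D=(Y-S)\one_{[0,\tau)}$ is a continuous semimartingale with $D_\tau=0$. By (H1), $f(t,Y,Z)-f(t,Y,Z^S)=\langle\theta,Z-Z^S\rangle$ for some progressive $\theta$ with $|\theta|\le\lambda$. On $[0,\tau]$ we then have
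\[
dD=\big(g-f(t,Y,Z^S)\big)\,dt+Z^D\,dB^\theta .
\]

{\em Step 3. Contradiction.} By (\ref{out}), Lemma \ref{maxp} applies on $[r,\tau]$ to $\pm D_t-\delta+\int_r^t\psi\,ds$, with $\rho=|f(t,Y,Z)-f(t,Y,Z^S)|$. Hence $|D|\le\delta$ on $[r,\tau]$. Let $e=\sgn D$ on $\{D\ne0\}$ and $e=\sgn(g-f(t,S,Z^S))$ on $\{D=0\}$. By (\ref{abs}), (\ref{trap}) and (\ref{out}),
\[
d|D|\ge e\,dD\ge(\delta\one_\Lambda-\psi\one_{\Lambda^c})\,dt+eZ^D\,dB^\theta\quad\mbox{on }[r,\tau].
\]
Both $D$ and $\int_r^\cdot\psi\,dt$ are bounded there. After localization we obtain
\[
E^\theta\int_r^\tau(\delta\one_\Lambda-\psi\one_{\Lambda^c})\,dt\le-E^\theta|D_r|\le0,
\]
which contradicts (\ref{pos}).
\end{proof}

We now make (\ref{J}) explicit. Let $\mathcal W$ be the space of functions $\varphi$ on $(0,T)\times\R^d$ such that $\varphi,\partial_t\varphi,\nabla_x\varphi,\nabla_x^2\varphi\in L^2_{loc}$.

\begin{theorem}\label{markov}
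Let $f(t,y,z)=F(t,B_t,y,z)$, where $F$ is Borel and satisfies {\rm(H1)} and {\rm(R)} for all $(t,x)$.
\begin{enumerate}[\rm(i)]
\item Condition {\rm(\ref{J})} holds if and only if, for every $\varphi\in\mathcal W$,
\[
F(t,x,\varphi(t,x)-,\nabla_x\varphi(t,x))\le F(t,x,\varphi(t,x)+,\nabla_x\varphi(t,x))\quad\mbox{for a.e. }(t,x).
\]
\item If $F$ does not depend on $x$, then {\rm(\ref{J})} holds if and only if, for every $\varphi\in C^1[0,T]$,
\[
f(t,\varphi(t)-,0)\le f(t,\varphi(t)+,0)\quad\mbox{for a.e. }t.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi\in\mathcal W$ and $\zeta\in C_c^\infty((0,T)\times\R^d)$. The density of $B_t$ is positive, and it is bounded on the support of $\zeta$. Mollification and It\^o's formula show that $(\zeta\varphi)(t,B_t)$ is a.e. equal to a semimartingale with integrand $\nabla_x(\zeta\varphi)(t,B_t)$. This proves necessity in (i). Necessity in (ii) is obvious.

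Suppose now that (\ref{J}) fails for $S$. Consider the set of $(t,x,y)$ such that $F(t,x,y-,z)>F(t,x,y+,z)$ for some $z$. By (H1), $z$ may be taken rational. So this set is Borel and has countable $y$-sections. By the Lusin--Novikov theorem it is covered by the graphs of countably many bounded Borel functions. For one of them, say $u$, the inequality in (\ref{J}) fails on a subset of $\{S=a\}$ of positive measure, where $a_t=u(t,B_t)$. By Proposition \ref{lusin} and (\ref{loc}), it also fails for some $S^n$.

For Borel $w$ with $|w|\le n$ put $Rw(t,x)=E\int_t^Tw(s,x+B_{s-t})\,ds$. By the interior $L^2$-estimates for the heat equation, $Rw\in\mathcal W$. The set of all such $Rw$ is sequentially compact for pointwise convergence, because balls in $L^\infty$ are weak$^*$ sequentially compact.

Let $S^{n,k}$ solve the BSDE with terminal value $0$ and Lipschitz generator $-n\big((-1)\vee k(y-a_t)\wedge1\big)$. By the Markov property, its Picard iterates started from $0$ have the form $Rw(t,B_t)$. By compactness, so does $S^{n,k}$. Proposition \ref{comp} gives $|S^{n,k}-S^n|\le1/k$. Hence $S^n_t=\varphi(t,B_t)$ a.e. for some $\varphi=Rw$. By the first paragraph and (\ref{loc}), $Z^n_t=\nabla_x\varphi(t,B_t)$ a.e. Thus the inequality in (i) fails for $\varphi$.

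In case (ii) we can take $u$, and hence $w$, independent of $x$. Then $S^n$ is a deterministic Lipschitz function and $Z^n=0$. A Lipschitz function agrees with a $C^1$ function outside a set of arbitrarily small measure, so the inequality in (ii) fails.
\end{proof}

In particular, for an autonomous generator $f(y,z)$, condition (\ref{J}) says that $f(\cdot,0)$ has no downward jump. Jumps at $z\ne0$ are harmless.

Call a progressive process $a$ {\em purely unrectifiable} if $m(S=a)=0$ for every semimartingale $S$. The next result is a Lusin-type counterpart of the description of Gaussian quasimartingales in \cite{JM}.

\begin{theorem}\label{gauss}
Let $a$ be progressive with $a_t=k_0(t)+\int_0^tk(t,r)\,dB_r$, where $k_0,k$ are deterministic Borel functions and $k(t,\cdot)\in L^2$. Then $a$ fails to be purely unrectifiable if and only if there are a set $I\subset[0,T]$ of positive measure and a constant $C$ such that
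\begin{equation}\label{ga}
|k_0(t)-k_0(s)|^2+\int_0^s|k(t,r)-k(s,r)|^2dr\le C^2(t-s)^2,\quad s<t,\ \ s,t\in I.
\end{equation}
\end{theorem}
\begin{proof}
The variable $\Delta_{s,t}=E(a_t|\FF_s)-a_s$ is Gaussian, and the left-hand side of (\ref{ga}) equals $\|\Delta_{s,t}\|_2^2$.

Suppose that $m(S=a)>0$. By Proposition \ref{lusin} we may take $S\in\mathcal I$, with drift bounded by $n$. Let $G_t=\{S_t=a_t\}$, and choose $\delta>0$ such that $P(G_t)\ge\delta$ on a set of times of positive measure. As $\varepsilon\to0$, $P(|N|<\varepsilon\|N\|_2)\to0$ uniformly over all Gaussian variables $N$. So there is $c>0$ such that $E(\one_G|N|)\ge c\|N\|_2$ for all such $N$ whenever $P(G)\ge\delta$.

By Lusin's theorem for the map $t\mapsto\one_{G_t}\in L^2$, there is a compact set $I$ of positive measure on which $P(G_t)\ge\delta$ and $P(G_s\triangle G_t)\le c^2/16$. Put $G=G_{\min I}$ and $D=a-S$. For $s<t$ in $I$,
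\[
E(|D_t|\,|\FF_s)+n(t-s)\ge|D_s+\Delta_{s,t}|\ge|D_s|+(1-2\cdot\one_{G_s^c})|\Delta_{s,t}| .
\]
Multiply by $\one_G$, take expectations and use the Cauchy--Schwarz inequality. With $v(t)=E(\one_G|D_t|)+nt$ we obtain
\[
v(t)-v(s)\ge\big(c-2P(G\setminus G_s)^{1/2}\big)\|\Delta_{s,t}\|_2\ge\tfrac c2\|\Delta_{s,t}\|_2 .
\]
Thus $v$ is nondecreasing on $I$. It is therefore Lipschitz on a subset of positive measure, and (\ref{ga}) holds on that subset.

Conversely, assume (\ref{ga}). We may take $I$ compact and $t\mapsto a_t\in L^2$ continuous on $I$. Let $\pi(t)=\inf(I\cap(t,T])$ for $t<\max I$, and $\pi(t)=\max I$ otherwise. The process $S_t=E(a_{\pi(t)}|\FF_t)$ is right-continuous in $L^2$, and
\[
\|E(S_t-S_s|\FF_s)\|_2\le C(\pi(t)-\pi(s)),\quad s<t.
\]
So $S$ is a quasimartingale, and its c\`adl\`ag version is a semimartingale. Since $\pi(t)=t$ for all but countably many $t\in I$, we have $m(S=a)>0$.
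\end{proof}

\begin{corollary}
Let $f_0$ satisfy {\rm(H1)--(H5), (Z)}, let $\phi:\R\to\R$ be bounded, nonincreasing and discontinuous, and let $a$ be progressive. The RBSDE with generator $f_0(t,y,z)+\phi(y-a_t)$ is solvable for all admissible data if and only if $a$ is purely unrectifiable, and the solution is then unique. Pure unrectifiability holds
\begin{enumerate}[\rm(i)]
\item for deterministic $a$, if and only if $a$ agrees with no $C^1$ function on a set of positive measure;
\item for $a_t=u(B_t)$ with $u$ Borel, if and only if $u$ agrees with no $C^2$ function on a set of positive measure;
\item for the fractional Brownian motion $B^H_t=\int_0^tk_H(t,r)\,dB^1_r$, where $k_H$ is the Molchan--Golosov kernel and $H\in(0,1)$, if and only if $H\ne1/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The function $\phi$ has countably many jumps, so (\ref{J}) is equivalent to pure unrectifiability of $a$. The first assertion now follows from Theorems \ref{main} and \ref{criterion}.

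For (i) and (ii), apply Theorem \ref{markov} to $\phi(y-a_t)$. In (ii) we also use Fubini's theorem and the fact that a function in $W^{2,2}_{loc}(\R^d)$ agrees locally with a $C^2$ function outside a set of arbitrarily small measure \cite{CZ}.

For $H\ne1/2$ we have $\partial_sk_H(s,r)=c_H(s/r)^{H-1/2}(s-r)^{H-3/2}$ with $c_H\ne0$ (see \cite[Section 5.1]{Nu}). This function of $r$ is not in $L^2(0,s)$. By Fatou's lemma, (\ref{ga}) fails at every $s\in I\setminus\{0\}$ that is a right accumulation point of $I$. For $H=1/2$ the process is a Brownian motion.
\end{proof}

\begin{remark}
We do not obtain an exact criterion without (R). Condition (Q) is then still sufficient, but it is not necessary. Indeed, let $a$ be purely unrectifiable and $f=\one_{\{y-a_t\in\mathbb Q\}}$. The solutions are those for the generator $0$, although $\underline f=0$ and $\overline f=1$ everywhere.
\end{remark}

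\section{Appendix. Estimates for processes with regulated trajectories}

Let $D$ be a semimartingale. Apply It\^o's formula for regulated processes (see the Appendix of \cite{KRS}) to smooth convex approximations of $x^+$ and $(x^+)^2$, and drop the nonnegative jump terms. This gives
\begin{gather}
dD^+\ge\one_{\{D>0\}}\,dD,\qquad dD^+\ge\one_{\{D\ge0\}}\,dD,\label{tan}\\
d(D^+)^2\ge2D^+\,dD+\one_{\{D>0\}}|Z^D|^2\,dt.\label{sq}
\end{gather}
In particular $d|D|\ge\sgn(D)\,dD$. If $C^D$ is absolutely continuous, averaging the two inequalities in (\ref{tan}) with predictable weights gives
\begin{equation}\label{abs}
d|D|\ge e\,dD
\end{equation}
for every progressive $e$ with $|e|\le1$ and $e=\sgn D$ on $\{D\ne0\}$. The occupation times formula, applied to the c\`adl\`ag version of $S-S'$, shows that
\begin{equation}\label{loc}
Z^S=Z^{S'}\quad\mbox{a.e. on }\{S=S'\}.
\end{equation}

For progressive $\theta$ with $|\theta|\le\lambda$, let $P^\theta$ be the Girsanov measure under which $B^\theta=B-\int\theta\,dt$ is a Brownian motion. Each positive or negative moment of $dP^\theta/dP$ is bounded uniformly in $\theta$. If $\one_{\{D>0\}}(dC^D+\lambda|Z^D|\,dt)\ge0$ on a stochastic interval, then by (\ref{tan}), on that interval,
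\begin{equation}\label{sub}
dD^+\ge\one_{\{D>0\}}Z^D\,dB^\theta,\quad\mbox{where }\theta=\lambda\one_{\{Z^D\ne0\}}Z^D/|Z^D| .
\end{equation}

The next two lemmas are one-sided versions of arguments from \cite{BDHPS}. In both, $\sigma\le\tau\le T$ are stopping times.

\begin{lemma}\label{zest}
Let $q>0$ and $A\in\VV^+$. Suppose that $\one_{\{D>0\}}(dC^D+dA+\lambda|Z^D|\,dt)\ge0$ on $[\sigma,\tau]$, and that $N=\sup_{[\sigma,\tau]}D^+$ and $A_T$ belong to $L^q$. Then $\one_{[\sigma,\tau]}\one_{\{D>0\}}Z^D\in\HH^q$.
\end{lemma}
\begin{proof}
Let $\tau_n$ be the minimum of $\tau$ and the first time at which $\int_\sigma^\cdot|Z^D|^2dt$ reaches $n$. Put $I_n=(\int_\sigma^{\tau_n}\one_{\{D>0\}}|Z^D|^2dt)^{1/2}$. By (\ref{sq}),
\[
I_n^2\le N^2+2NA_T+2\lambda\sqrt T\,NI_n+2\Big|\int_\sigma^{\tau_n}D^+Z^D\,dB\Big| .
\]
By the Burkholder--Davis--Gundy inequality, the moment of order $q/2$ of the last term is at most $cE(NI_n)^{q/2}$. Young's inequality gives $EI_n^q\le c'E(N^q+A_T^q)$. Let $n\to\infty$.
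\end{proof}

\begin{lemma}\label{maxp}
Suppose that $\one_{[\sigma,\tau]}D^+\in\DD^p$, $D_\tau\le0$, and $\one_{\{D>0\}}(dC^D+\rho\,dt)\ge0$ on $[\sigma,\tau]$, where $0\le\rho\le\lambda|Z^D|$. If $p=1$, suppose also that
\begin{equation}\label{ctrl}
\rho\le c(\chi+|Z^D|)^\alpha,\quad\mbox{where }\chi\ge0\mbox{ and }\int_\sigma^\tau\chi\,dt\in L^q\mbox{ for all }q<1.
\end{equation}
Then $D\le0$ on $[\sigma,\tau]$.
\end{lemma}
\begin{proof}
We first show that $N=\sup_{[\sigma,\tau]}D^+\in L^r$ for some $r>1$. This is clear if $p>1$. If $p=1$, Lemma \ref{zest}, (\ref{ctrl}) and Jensen's inequality give $R=\int_\sigma^\tau\one_{\{D>0\}}\rho\,dt\in L^r$ for $1<r<1/\alpha$. By (\ref{tan}), stationary localization and the class (D) property, $D^+_\nu\le E(R|\FF_\nu)$ for all stopping times $\nu\in[\sigma,\tau]$. The section theorem and Doob's inequality give $N\in L^r$.

Hence $N$ is $P^\theta$-integrable, and (\ref{sub}) yields $E^\theta D^+_\nu\le E^\theta D^+_\tau=0$ for all such $\nu$. The section theorem completes the proof.
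\end{proof}

In our applications $\rho=|f(t,X,Z)-f(t,X,Z')|$, where $f$ satisfies (H1), (Z), $X\in\DD^p$ and $Z^D=\pm(Z-Z')$. Then (\ref{ctrl}) holds with $\chi=\kappa+|X|+|Z'|$ as soon as $\one_{[\sigma,\tau]}Z'\in\HH^{(1)}$. The roles of $Z$ and $Z'$ may be exchanged.

\end{document}
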